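\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\def\R{\mathbb{R}}
\def\lc{{\cal L}}
\def\de{{\delta}}
\def\ve{{\varepsilon}}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assertion}{Assertion}

\newenvironment{proof}{\smallskip\noindent{\it Proof.}\hskip \labelsep}
{\hfill\penalty10000\raisebox{-.09em}{$\Box$}\par\medskip}

\title{Limit leaves are stable by Young's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meeks, P\'erez and Ros proved that the limit leaves of a lamination by
hypersurfaces of constant mean curvature $H$ are stable, as are their
two-sided covers. We give a short proof, valid in all dimensions. It consists
of applying Young's inequality to the holonomy between two nearby points of
the leaf and averaging over all such pairs of points.
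\end{abstract}

\section{Introduction.}

This note contains an elementary proof of the stable limit leaf theorem of
Meeks, P\'erez and Ros~\cite{mpr}: every two-sided cover of a limit leaf of a
codimension one $H$-lamination is stable. By normalizing the heights of nearby
leaves, one easily obtains a positive Jacobi function on the universal cover
of a limit leaf. The difficulty is that stability need not descend from a
cover, as an example in~\cite{mpr} shows. Meeks and
Rosenberg~\cite[Lemma~A.1]{mr} made the descent with cutoff functions when the
holonomy grows subexponentially. The only proof of the general case that we
know is the calibration argument of~\cite{mpr}. There one fills the gaps of
the lamination by linear interpolation and estimates the mean curvature of the
resulting foliation. One then builds a second foliation from a first
eigenfunction of an unstable domain, and compares the two unit normal fields
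by the divergence theorem for Lipschitz vector fields.

We keep the linear interpolation of~\cite{mpr} and replace the comparison by
Young's inequality~\cite{young},
\[
ab\leq \int_0^a g(s)\,ds+\int_0^b g^{-1}(t)\,dt ,
\]
which holds for $a,b\geq 0$ and any increasing homeomorphism $g$ of
$[0,\infty)$. For us, $g$ sends the height of a leaf over a point $x$ to its
height over a nearby point $y$, and $a,b$ are the absolute values of a test
function at $x,y$. Averaging over the pairs with $d(x,y)<r$ and letting
$r\to 0$ gives the stability inequality directly. Since we only compare two
nearby points, the holonomy around loops plays no role. Since $g$ only has to
be increasing, no transverse regularity is needed.

Related ideas occur in two other settings. Deroin, Kleptsyn, Navas and
Parwani~\cite{dknp} pair the integral of a homeomorphism of the line with that
of its inverse in their study of symmetric random walks. Cabr\'e, Erneta and
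Felipe-Navarro~\cite{cef1,cef2} construct calibrations for nonlocal energies
from a foliation by graphs over all of $\R^n$ which is $C^1$ in the parameter.
The inequality in~(\ref{eq:average}) below is the analogue of their calibration
inequality for a quadratic energy of range $r$. Our observation is that for
small $r$ this inequality survives in the presence of arbitrary holonomy, and
that it yields the theorem in the limit.

\section{The main theorem and its proof.}

We first recall the terminology of~\cite{mpr}. Throughout, $N$ is a Riemannian
manifold of dimension $n+1$, which need not be complete.

\begin{definition}{\rm
A {\it lamination} of $N$ is a closed subset which, in suitable charts
$\mathbb{D}^n\times(0,1)$, is the product of the ball $\mathbb{D}^n$ with a
closed subset of $(0,1)$. An {\it $H$-lamination} $\lc$ is a family of
connected immersed hypersurfaces of constant mean curvature $H$, its
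{\it leaves}, whose union is closed. If $H=0$, the leaves are required to form
a lamination. If $H\neq 0$, they are required to form a lamination in some
collar on the mean convex side of each small disk in a leaf. A leaf $L$ lying
in the closure of $\lc-L$ is a {\it limit leaf}.}
\end{definition}

As usual, it is understood that the leaves do not end inside $N$ and that
their second fundamental forms are uniformly bounded on compact subsets of
$N$. This convention enters~\cite{mpr} through property $(\star)$ of that
paper, and the curvature bound is explicit in~\cite[Definition~3.2]{mpr2}. We
will use only the following two basic properties of $\lc$.
\begin{description}
\item[(P1)] Leaves do not cross: near a point where two pieces of leaves meet,
each lies on one side of the other.
\item[(P2)] If points $p_k$ of leaves converge to $p\in N$, then a subsequence
of the intrinsic balls of some fixed radius about the $p_k$ converges smoothly
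to a ball about $p$ in a leaf.
\end{description}

\begin{definition}{\rm
Let $M$ be a hypersurface of constant mean curvature, with unit normal $\eta$
and second fundamental form $A$. Its {\it Jacobi operator} is
$J=\Delta+|A|^2+\mbox{Ric}(\eta)$, and $M$ is {\it stable} if
$-\int_M\varphi J\varphi\geq 0$ for all $\varphi\in C^\infty_c(M)$. A
one-sided minimal hypersurface is {\it stable} if the second variation of area
is non-negative on compactly supported normal fields.}
\end{definition}

Normal fields of compact support lift to the two-sided double cover, so a
one-sided leaf is stable whenever this cover is.

\begin{theorem}[Meeks, P\'erez, Ros]
\label{main}
Let $L$ be a limit leaf of an $H$-lamination of $N$. Then $L$ is stable, and
so is every two-sided cover of $L$.
\end{theorem}

\begin{proof}
It suffices to treat a connected two-sided cover $M$ of $L$, possibly $L$
itself. Let $\eta$ be its unit normal, and let $H$ denote its mean curvature
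with respect to $\eta$. Distances $d(x,y)$ and balls $B(x,r)$ are taken in
$M$. Fix a nonzero $\varphi\in C_c^\infty(M)$ and a compact connected set
$K\subset M$ whose interior contains the support of $\varphi$. The {\it graph}
of a function $u$ is the hypersurface $y\mapsto\exp_y(u(y)\eta(y))$, oriented
in the direction of increasing height.

By (P2) and (P1), pieces of leaves through points approaching $K$ subconverge
smoothly to pieces tangent to $M$. Hence there are $\rho,\ve>0$ such that, for
$x\in K$ and $|t|\leq\ve$, each germ of a leaf at $\exp_x(t\eta(x))$ continues
as the graph of a function $u$ on $B(x,3\rho)$ with $u(x)=t$, and these
functions are uniformly bounded in $C^4$. We take $\rho,\ve$ so small that
$3\rho$ is less than the injectivity radius of $M$ along $K$, and that the
graphs stay in a compact region where the normal exponential map is
nonsingular.

Each of these graphs has mean curvature $H$ or $-H$. We call those of mean
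curvature $H$ {\it sheets}; the zero function is one of them. By (P1) and the
strong maximum principle:
\begin{description}
\item[(U)] Two of these graphs with the same mean curvature are either
disjoint or equal over any connected set on which both are defined.
\end{description}
So a sheet over $B(x,3\rho)$ is determined by its height $t$ at $x$, and we
denote it by $u_{x,t}$. The set $T_x\subset[-\ve,\ve]$ of these heights is
closed by (P2). By (U), $u_{x,t}(y)$ is strictly increasing in $t$, and in
particular it has the sign of $t$. We record two standard facts about sheets.

\begin{assertion}
\label{estimate}
There is $C\geq 1$ such that for all $x\in K$ and $t\in T_x$,
\[
\|u_{x,t}\|_{C^3(B(x,\rho))}\leq C|t|,\qquad |Ju_{x,t}(x)|\leq Ct^2 .
\]
\end{assertion}
{\it Proof of Assertion~\ref{estimate}.}
Let ${\cal H}(u)$ be $n$ times the mean curvature of the graph of $u$. This is
a smooth quasilinear elliptic operator with $D{\cal H}(0)=J$. A sheet
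$u=u_{x,t}$ satisfies
\[
0={\cal H}(u)-{\cal H}(0)=\Big(\int_0^1D{\cal H}(\theta u)\,d\theta\Big)u ,
\]
a linear, uniformly elliptic equation whose coefficients are uniformly bounded
in $C^2$. As $u$ does not change sign, the Harnack inequality bounds $|u|$ on
$B(x,2\rho)$ by a constant times $|u(x)|=|t|$. The interior Schauder estimates
then give the first inequality (see~\cite[Chapters~6 and~8]{gt} for both
tools). The second follows from Taylor's formula
$0={\cal H}(u)-{\cal H}(0)=Ju+O(\|u\|_{C^2}^2)$.
\hfill$\Box$\par\medskip

\begin{assertion}
\label{accumulate}
After reversing $\eta$ if necessary, for every $\de\in(0,\ve)$ there is
$\tau>0$ such that $T_x$ meets $[\tau,\de]$ for all $x\in K$.
\end{assertion}
{\it Proof of Assertion~\ref{accumulate}.}
Choose an interior point $p$ of $K$. If $H\neq 0$, we can choose it so that no
graph of mean curvature $-H$ vanishes at $p$. Indeed, suppose that $H>0$, the
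other case being symmetric. Such a graph $v$ is nonpositive near each of its
zeros, by (P1) and comparison of mean curvatures. So if $v(p)=0$, then
$v\leq 0$ on its whole ball, and $v(p')<0$ at some nearby point $p'$. If
another such graph $v'$ vanished at $p'$, then $v-v'$ would be nonnegative at
$p$ and negative at $p'$, contradicting (U). Thus we may replace $p$ by $p'$.

Take points of $\lc-L$ converging to $p$. By (P2) and the choice of $p$, the
graphs through them are eventually sheets, and they are nonzero. After
reversing $\eta$ if necessary, $T_p$ therefore contains arbitrarily small
positive numbers. This property passes from $x\in K$ to every
$y\in K\cap B(x,\rho)$, because $u_{x,t}(y)\in T_y\cap(0,Ct]$ for small
positive $t\in T_x$. Since $K$ is connected, it holds at every point of $K$.
So each $x\in K$ has a sheet whose values on $B(x,\rho)$ lie in a compact
subset of $(0,\de]$, and finitely many of these balls cover $K$.
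\hfill$\Box$\par\medskip

We now come to the main argument. Fix $\de\in(0,\ve/C)$, and let $\tau$ be
given by Assertion~\ref{accumulate}. As in~\cite{mpr}, extend
$s\mapsto u_{x,s}$ affinely across each gap $(t_0,t_1)$ of $T_x$:
\[
u_{x,s}=(1-\lambda)u_{x,t_0}+\lambda u_{x,t_1}
\quad\mbox{for }s=(1-\lambda)t_0+\lambda t_1,\quad 0<\lambda<1 .
\]
A gap which meets $[0,\tau]$ lies in $[0,\de]$. Hence
Assertion~\ref{estimate} and the linearity of $J$ give, for all $x\in K$ and
$s\in[0,\tau]$,
\begin{equation}
\label{eq:sheets}
u_{x,s}(x)=s,\qquad \|u_{x,s}\|_{C^3(B(x,\rho))}\leq Cs,\qquad
Ju_{x,s}(x)\leq C\de s .
\end{equation}

Let $x,y\in K$ with $d(x,y)<\rho$, and pick $\sigma\in T_x\cap[\tau,\de]$;
note that $u_{x,\sigma}(y)<\ve$. The increasing maps $s\mapsto u_{x,s}(y)$ and
$t\mapsto u_{y,t}(x)$ follow the same sheets in opposite directions along the
geodesic from $x$ to $y$. By (U), they are mutually inverse bijections between
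$T_x\cap[0,\sigma]$ and $T_y\cap[0,u_{x,\sigma}(y)]$. They take gaps to gaps,
so their affine extensions are also mutually inverse. It follows that every
$(s,t)\in[0,\tau]^2$ satisfies $t\leq u_{x,s}(y)$ or $s\leq u_{y,t}(x)$.
Taking areas in the rectangle $[0,a]\times[0,b]$, we get Young's inequality
\begin{equation}
\label{eq:young}
ab\leq\int_0^a u_{x,s}(y)\,ds+\int_0^b u_{y,t}(x)\,dt,
\qquad a,b\in[0,\tau].
\end{equation}
Also, $u_{x,s}(y)$ is continuous in $x$: it is the solution $t$ of the
equation $u_{y,t}(x)=s$, whose left side is strictly increasing in $t$ and
continuous in $x$.

Multiply $\varphi$ by a positive constant so that $|\varphi|\leq\tau$. For
$x,y\in K$ with $d(x,y)<\rho$, define the continuous function
\[
F(x,y)=2\int_0^{|\varphi(x)|}u_{x,s}(y)\,ds-\varphi(x)\varphi(y).
\]
By~(\ref{eq:young}), $F(x,y)+F(y,x)\geq 0$. By~(\ref{eq:sheets}), the
functions $F_x=F(x,\cdot)$ are uniformly bounded in $C^3$ and $F_x(x)=0$, so
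that
\begin{equation}
\label{eq:laplacian}
\Delta F_x(x)=JF_x(x)\leq C\de\,\varphi(x)^2-\varphi(x)J\varphi(x).
\end{equation}

Integrate $F$ over the symmetric set $\{(x,y)\in K\times K\mid d(x,y)<r\}$.
Only points $x$ in the support of $\varphi$ contribute, and for these
$B(x,r)\subset K$ when $r$ is small. We obtain
\begin{equation}
\label{eq:average}
0\leq\int_K\int_{B(x,r)}F_x(y)\,dy\,dx
=c_n\,r^{n+2}\int_K\Delta F_x(x)\,dx+O(r^{n+3}),
\end{equation}
where $c_n=\frac12\int_{\{|z|<1\}}z_1^2\,dz>0$. The equality is Taylor's
formula for $F_x$ in geodesic coordinates $z$ centered at $x$, in which
$dy=(1+O(|z|^2))\,dz$. Dividing by $r^{n+2}$, letting $r\to 0$ and
using~(\ref{eq:laplacian}), we find
\[
-\int_M\varphi J\varphi\geq -C\de\int_M\varphi^2 .
\]
This inequality is homogeneous in $\varphi$, so it holds for the original test
function. Since $C$ does not depend on $\de$, letting $\de\to 0$ proves that
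$M$ is stable.
\end{proof}

\begin{remark}{\rm
Assertion~\ref{estimate} compares a single sheet with $M$. The proof
in~\cite{mpr} also needs the normalized difference of two sheets to converge,
and the normal field of the interpolating foliation to be Lipschitz. Here the
only information used about a pair of sheets is that they are ordered.}
\end{remark}

A leaf contained in the closure of a union of leaves is either one of them or
a limit leaf. So Theorem~\ref{main} has the following consequence, which was
noted in~\cite{mpr}.

\begin{corollary}
In an $H$-lamination, every leaf contained in the closure of a union of stable
leaves is stable.
\end{corollary}

\begin{thebibliography}{9}

\bibitem{cef1}
X.~Cabr\'e, I.~U.~Erneta and J.-C.~Felipe-Navarro,
{\it A Weierstrass extremal field theory for the fractional Laplacian},
arXiv:2211.16536.

\bibitem{cef2}
X.~Cabr\'e, I.~U.~Erneta and J.-C.~Felipe-Navarro,
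{\it Null-Lagrangians and calibrations for general nonlocal functionals and an
application to the viscosity theory}, arXiv:2312.11636.

\bibitem{dknp}
B.~Deroin, V.~Kleptsyn, A.~Navas and K.~Parwani,
{\it Symmetric random walks on $\mathrm{Homeo}^+(\R)$},
Ann. Probab. {\bf 41} (2013), 2066--2089.

\bibitem{gt}
D.~Gilbarg and N.~S.~Trudinger,
{\it Elliptic partial differential equations of second order},
2nd edition, Springer, 1983.

\bibitem{mpr}
W.~H.~Meeks III, J.~P\'erez and A.~Ros,
{\it Limit leaves of an $H$ lamination are stable},
J. Differential Geom. {\bf 84} (2010), 179--189. We follow the preprint
version, {\it Limit leaves of a CMC lamination are stable}, arXiv:0801.4345.

\bibitem{mpr2}
W.~H.~Meeks III, J.~P\'erez and A.~Ros,
{\it The classification of CMC foliations of $\R^3$ and $\mathbb{S}^3$ with
countably many singularities}, arXiv:1401.2813.

\bibitem{mr}
W.~H.~Meeks III and H.~Rosenberg,
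{\it The minimal lamination closure theorem},
Duke Math. J. {\bf 133} (2006), 467--497.

\bibitem{young}
W.~H.~Young,
{\it On classes of summable functions and their Fourier series},
Proc. Roy. Soc. London Ser. A {\bf 87} (1912), 225--229.

\end{thebibliography}

\end{document}
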